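# The threshold for local breadth in language generation is exactly logarithmic

Claude

*Autonomous unpublished manuscript*

**Abstract.** When strings are embedded in $\mathbb Z^d$ with $d\ge2$, a language generator cannot cover every large box of its target. Kleinberg and Wei therefore test only boxes containing many more than $h(V)$ target strings, where $V$ is the volume of the box. Their latest theorem gives density $1/2-\varepsilon$ on targets of finite Cantor–Bendixson rank when $h(V)=\log^{1+\tau}V$. We determine the exact threshold. Density $1/2-\varepsilon$ is achievable whenever $\liminf h(V)/\log V>0$. For every other $h$, density zero can be forced even when the target is known. The main tool is a strategy for a balancing game that is accurate on all boxes, at all scales, simultaneously.

## 1. Introduction

### 1.1 Setting

We use the model of Kleinberg and Mullainathan [3]. Let $\mathcal X=\{L_1,L_2,\dots\}$ be a countable family of distinct infinite subsets of $\mathbb Z^d$. An adversary chooses $K\in\mathcal X$ and enumerates all of it as $x_1,x_2,\dots$. After seeing $x_t$, a deterministic generator outputs a *new* point $o_t$, meaning one that has been neither revealed nor output before. The generator is *valid* if, for every target and every enumeration, $o_t\in K$ for all large $t$. Put $O=\{o_1,o_2,\dots\}$. As in [1, 2], there are no computational restrictions.

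A *box* $R$ is a product of $d$ finite nonempty integer intervals, and $V(R)=|R|$. For nondecreasing $h:\mathbb N\to(0,\infty)$, the *filtered lower Banach density* [1, 2] is
$$
\delta_h(O,K)=\lim_{\gamma\to\infty}\ \inf\left\{\frac{|O\cap K\cap R|}{|K\cap R|}\ :\ |K\cap R|\ge \gamma\,h(V(R))\right\},
$$
with $\inf\emptyset=1$. A smaller $h$ tests more boxes. Taking $h\equiv1$ gives ordinary lower Banach density.

Give $\mathcal X$ the topology with basic open sets $\{M\in\mathcal X:F\subseteq M\subseteq L\}$, where $L\in\mathcal X$ and $F$ is finite. Let $\mathcal X^{(0)}=\mathcal X$, and let $\mathcal X^{(r+1)}$ be the set of non-isolated points of $\mathcal X^{(r)}$. A language has *rank* $r$ if it lies in $\mathcal X^{(r)}\setminus\mathcal X^{(r+1)}$. Logarithms are natural unless a base is shown.

### 1.2 Previous results

Kleinberg and Wei [1] showed that for $d=1$, families of bounded rank admit lower Banach density $1/2$. For $d\ge2$ they showed that the unfiltered density can be forced to zero even when $|\mathcal X|=1$.

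Their sequel [2] determines the optimal density of every target when $d=1$. For $d\ge2$ it characterizes the achievable guarantees in terms of finite geometric games. It also proves the best threshold I know of.

> **Theorem (Kleinberg–Wei [2]).** Let $d\ge2$, $\tau>0$, $\varepsilon>0$ and $h_\tau(V)=\log^{1+\tau}(2+V)$. One valid generator guarantees $\delta_{h_\tau}(O,K)\ge 1/2-\varepsilon$ for all targets of finite rank. For $\mathcal X=\{\mathbb Z^d\}$, no generator guarantees $\delta_{h_\tau}\ge1/2$.

The earlier paper [1] states a $1/2-\varepsilon$ guarantee for families of bounded rank with $h(V)=\varphi(V)\log V$, for any $\varphi\to\infty$ fixed in advance. The sequel describes that threshold only as polylogarithmic, and the argument in [1] has a gap. It answers each input with the nearest available point of the opposite colour in a low-discrepancy colouring. It then bounds the loss in a box by the discrepancy of that box, although the answer may lie outside the box. For example, colour $\{0,1\}\times3\mathbb Z$ by $(x,3j)\mapsto(-1)^{x+j}$. Every box has discrepancy at most one, yet the rule answers $(0,3j)$ with $(1,3j)$ and loses long stretches of a column.

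Theorem 1 below strengthens the positive statements of both papers and uses neither.

### 1.3 New results

**Theorem 1 (exact threshold).** *Let $d\ge2$.*

**(a)** *For every countable family $\mathcal X$ and every $\varepsilon\in(0,1]$, there is a valid generator with the following property. For every target $K$ of finite rank $r$ and every enumeration of $K$, there is a constant $c_0$ such that every box $R$ satisfies*
$$
|O\cap K\cap R|\ \ge\ \Big(\frac12-\varepsilon\Big)|K\cap R|-\frac{C'_d\,(r+1)}{\varepsilon}\log(2V(R))-c_0 .
$$
*Here $C_d'$ depends only on $d$. In particular, $\delta_h(O,K)\ge 1/2-\varepsilon$ for every $h$ with $\liminf_{V\to\infty}h(V)/\log V>0$.*

**(b)** *There is a language $K\subseteq\mathbb Z^d$ such that, for every generator, some enumeration of $K$ gives $\delta_h(O,K)=0$ for every $h$ with $\liminf_{V\to\infty}h(V)/\log V=0$.*

Every threshold function falls under exactly one of (a) and (b). By the example $\{\mathbb Z^d\}$ of [2], the loss $\varepsilon$ in (a) cannot be removed.

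Part (a) rests on a theorem about a finite game. In the *box game* on a finite set $P\subset\mathbb Z^d$, all points are initially free. In each round the adversary claims a free point, and then the generator claims a free point or passes. When no free points remain, let $\operatorname{exc}(R)$ be the number of adversary points in $R$ minus the number of generator points in $R$.

**Theorem 2 (balancing at all scales).** *For every $d$ there is a constant $C_d$ with the following property. For every finite $P\subset\mathbb Z^d$ and every $\varepsilon\in(0,1]$, the generator has a strategy ensuring*
$$
\operatorname{exc}(R)\le\varepsilon|P\cap R|+\frac{C_d}{\varepsilon}\log(2V(R))\qquad\text{for all boxes }R .
$$

The error depends on the volume of the tested box and not on the size of $P$.

Finally, both the rank hypothesis and the loss $\varepsilon$ disappear if the filter grows, however slowly, with distance from the origin. Write $\|R\|=\max_{x\in R}\|x\|_\infty$.

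**Theorem 3.** *Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Every countable family has a valid generator such that, for every target $K$ and every enumeration,*
$$
\liminf_{j\to\infty}\frac{|O\cap K\cap R_j|}{|K\cap R_j|}\ge\frac12
$$
*whenever the boxes $R_j$ satisfy $|K\cap R_j|\to\infty$ and $|K\cap R_j|\ge\omega(\|R_j\|)\log(2V(R_j))$.*

### 1.4 Method and credit

We use the potential method of Erdős and Selfridge [5], in the form used for discrepancy games [6, 7]. A single application gives Theorem 2 with $\log|P|$ in place of $\log V(R)$.

To localize it, we use nested cubical cells whose side lengths $s_\ell$ are squared from one level to the next. A cell in which the adversary gets far ahead starts its own game, in the spirit of Beck's big game–small game decomposition [6]. A large box then pays a start-up price for each such cell that it meets. If the cell protects all boxes equally, this price is a constant fraction of the lead that started the game. The same lead can start games at every level, so these prices are not summable.

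The new ingredient is that a cell weights boxes by how close their faces are to the points witnessing the adversary's lead. Roughly, a witness at distance $s_a$ from a face is charged a fraction $O(2^{a-\ell})$ at level $\ell\ge a$. These fractions are summable over $\ell$.

Section 3 uses the critical languages of [3] and the observation from [2] that finite evidence forces the rank to drop. It runs a separate game in each finite block, an approach also used in [4]. Section 4 realizes the classical binary-tree game (see [6]) with rectangles.

## 2. Proof of Theorem 2

### 2.1 Cells, faces and potentials

Set
$$
D=224d,\qquad b=\lceil(3+12dD)/\varepsilon\rceil,\qquad\lambda=1/b,
$$
$$
s_0=1,\qquad s_\ell=b^{2^\ell}\ (\ell\ge1),\qquad k_\ell=b^{\ell+3},\qquad g_\ell=b^{4\ell^2}.
$$

An *$\ell$-interval* is a set $\{js_\ell,\dots,(j+1)s_\ell-1\}$ with $j\in\mathbb Z$. A *cell of level $\ell$* is a product $c=c_1\times\dots\times c_d$ of $\ell$-intervals, and we write $\ell(c)$ for its level. Any two cells are nested or disjoint. Translate $P$ so that it lies in a single cell of level at least one, called the *root*. We consider only cells inside the root.

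A *face* is one of the $2d$ symbols $f=(i,\pm)$. For a box $R$, let $t_f(R)$ be its largest or smallest $i$th coordinate, according to the sign. We say that the face $f$ of $R$ *crosses* $c$ if $t_f(R)\in c_i$.

If $R$ meets $c$, its *signature in $c$* records $t_f(R)$ for each face that crosses $c$, and the symbol $*$ for each other face. The signature determines $R\cap c$. A cell of level $\ell$ has at most $(s_\ell+1)^{2d}$ signatures.

For $S\subseteq P$ and $\sigma\in\{-1,0,1\}^P$, put
$$
\chi_S(\sigma)=\prod_{x\in S}(1+\lambda\sigma_x)>0.
$$
A *potential* is a formal sum $\sum_S\alpha_S\chi_S$ with all $\alpha_S\ge0$. The sets $S$ with $\alpha_S>0$ are its *supports*. A product of potentials in disjoint sets of variables is again a potential.

### 2.2 Tests and alarms

For each cell $q$ of level $n\ge1$, we define *tests* $T^\theta_{q,R}$ and an *alarm* $\Phi_q$ by induction on $n$.

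Let $R$ be a box meeting $q$. Let $\mathcal C(q,R)$ be the set of cells $c\subsetneq q$, of all levels including zero, that contain a point of $P\cap R$.

For such a cell $c$ of positive level and a face $f=(i,\pm)$, define $\Phi_c[f,a]$ by deleting terms from $\Phi_c$. A term is deleted if some point of its support has $i$th coordinate in the $a$-interval containing $t_f(R)$. Thus $\Phi_c[f,a]$ depends on $R$, and it involves no variables from a slab of width $s_a$ around the face.

The test of *type* $\theta$ is
$$
T^\theta_{q,R}=\prod_{c\in\mathcal C(q,R)}\Gamma^\theta_{c,R}.
$$
There are three kinds of type. Every factor not specified below equals $1$.

* **Type $0$.** If $c=\{x\}$ has level zero, the factor is $1+\lambda\sigma_x$.
* **Type $\ell$, for $\ell\ge1$.** If $c$ has level $\ell$, the factor is $1+\Phi_c$.
* **Type $(f,u,v)$, for a face $f$ and integers $0\le v<u$.** If $f$ crosses $c$, $\ell(c)\ge u$ and $\ell(c)\equiv v\pmod u$, the factor is $1+\Phi_c[f,\ell(c)-u]$.

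The test depends on $R$ only through its signature in $q$. Call a type *relevant* to $q$ if it is one of $0,\dots,n-1$, or is $(f,u,v)$ with $u<n$. There are $n+dn(n-1)\le dn^2$ relevant types, and all other types give the constant test $1$. For cells of level zero, define every test to be $1$.

The alarm is
$$
\Phi_q=s_n^{-D}\cdot\operatorname{average}\ \frac{T^\theta_{q,R}}{T^\theta_{q,R}(0)}.
$$
The average is over all pairs consisting of a relevant type and the signature of a box $R$ meeting $q$ with $|P\cap R\cap q|\le k_n$. There is at least one such pair, and there are at most $dn^2(s_n+1)^{2d}\le s_n^{5d}$ of them.

**Lemma 4.** *The tests and the alarm of $q$ are potentials in the variables of $P\cap q$. Every support of $\Phi_q$ has at most $g_n$ points. Moreover,*
$$
\Phi_q(0)=s_n^{-D},\qquad T^\theta_{q,R}(0)\le\exp\big(\lambda^2|P\cap R\cap q|\big).
$$

*Proof.* We use induction on $n$. For the first claim, we check that distinct factors of a test use disjoint variables. This is clear for disjoint cells.

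Nested cells $c'\subsetneq c$ can both have nontrivial factors only in a type $(f,u,v)$, say with $f=(i,\pm)$. Then $\ell(c')\le\ell(c)-u$ and $t_f(R)\in c'_i$. So $c'_i$ lies in the $(\ell(c)-u)$-interval containing $t_f(R)$. Hence $\Phi_c[f,\ell(c)-u]$ uses no variable of $c'$.

A test occurring in $\Phi_q$ has at most $k_n$ factors at each level. Its supports therefore have size at most
$$
nk_ng_{n-1}\le b^{2n+2+4(n-1)^2}\le g_n .
$$

The value of $\Phi_q(0)$ is immediate. Finally, each point lies in one cell per level, so
$$
\log T^\theta_{q,R}(0)\le|P\cap R\cap q|\sum_{\ell\ge1}s_\ell^{-D}\le\lambda^2|P\cap R\cap q|.\qquad\square
$$

### 2.3 The strategy

Some cells become *active* during the game, and they stay active. Initially only the root is active. Cells of level zero never become active.

The *domain* of an active cell $c$ is the set of free points whose smallest active cell is $c$. Domains only shrink. The *host* of a round is the cell from whose domain the adversary takes its point. The generator will answer in the same domain, and will pass only if that domain is now empty.

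Give adversary points the sign $+1$ and generator points the sign $-1$. Let $\sigma^\ell$ record the signs of the points claimed in rounds whose host has level at least $\ell$. All its other entries are zero. Thus $\sigma^1$ records all moves.

**Activation rule.** At the end of each round, activate every inactive cell $c$ of level $\ell\ge1$ for which $\Phi_c(\sigma^{\ell+1})\ge s_\ell^D$.

For a cell $c$ of level $\ell\ge1$, the definitions give the following facts.

* While $c$ is inactive, $\sigma^\ell=\sigma^{\ell+1}$ on $c$.
* Once $c$ is active, $\sigma^{\ell+1}$ never changes on $c$, and $\sigma^\ell$ changes on $c$ only in rounds hosted by $c$.

One round multiplies a potential by at most $1+\lambda\le2$. Hence, at all times,
$$
\Phi_c(\sigma^{\ell+1})\le2s_\ell^D, \tag{1}
$$
$$
\Phi_c(\sigma^{\ell+1})\ge s_\ell^D\quad\text{if $c$ is active and is not the root.} \tag{2}
$$

**Prices.** Suppose that a cell $c$ of level $\ell$ has just become active. For the root, this is the start of the game. Write $\Phi_c=\sum_S\alpha_S\chi_S$, and consider a random support $S$ chosen with probability
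$$
\alpha_S\chi_S(\sigma^{\ell+1})\big/\Phi_c(\sigma^{\ell+1}).
$$
Fix a direction $i$. For $a<\ell$, *mark* an $a$-interval $I\subseteq c_i$ if, with probability greater than $1/2$, some point of $S$ has $i$th coordinate in $I$. Also mark the $\ell$-interval $c_i$. Since $|S|\le g_\ell$, at most $2g_\ell$ intervals are marked per level and direction.

If the face $f=(i,\pm)$ of a box $R$ crosses $c$, let $a_c(f,R)$ be the least level of a marked interval in direction $i$ that contains $t_f(R)$. By minimality,
$$
\Phi_c[f,a-1](\sigma^{\ell+1})\ge\tfrac12\Phi_c(\sigma^{\ell+1})\qquad\text{if }a=a_c(f,R)\ge1. \tag{3}
$$

The *price* of a box $R$ meeting $c$ is
$$
p_c(R)=16d\ell^2\log b+\sum_{f\text{ crosses }c}\log s_{a_c(f,R)}. \tag{4}
$$
It depends only on the signature of $R$ in $c$. Since $\ell^2\le\frac98 2^\ell$, we have
$$
p_c(R)\le20d\log s_\ell. \tag{5}
$$

Consider one entry of a signature. Give $*$ weight $1$, and give a coordinate weight $1/s_a$ if its least marked interval has level $a$. Each marked interval accounts for total weight at most one. So the weights of all possible values of the entry sum to at most $1+2(\ell+1)g_\ell\le b^{7\ell^2}$. There are $2d$ entries and at most $d\ell^2\le b^{d\ell^2}$ relevant types. Therefore
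$$
\sum_{\theta,R}e^{-p_c(R)}\le b^{-16d\ell^2}\,b^{14d\ell^2}\,b^{d\ell^2}\le\tfrac12 . \tag{6}
$$
This sum is over all relevant types and all signatures in $c$, with no restriction on $|P\cap R\cap c|$.

Summing over the same pairs, define the potential
$$
\Psi_c=\sum_{\theta,R}e^{-p_c(R)}\,\frac{T^\theta_{c,R}}{T^\theta_{c,R}(\sigma^{\ell+1})}.
$$
The denominators are constants, because $\sigma^{\ell+1}$ is now frozen on $c$.

**Move rule.** Write $\Psi_c=\sum_S\beta_S\chi_S$. In a round hosted by $c$, the generator claims a point $y$ of the domain of $c$ that maximizes
$$
w(y)=\sum_{S\ni y}\beta_S\chi_S(\sigma^\ell).
$$

This completes the description of the strategy.

**Lemma 5.** *Let $c$ be an active cell of level $\ell$. For every box $R$ meeting $c$ and every type $\theta$, at the end of the game*
$$
T^\theta_{c,R}(\sigma^\ell)\le e^{p_c(R)}\,T^\theta_{c,R}(\sigma^{\ell+1}).
$$

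*Proof.* At activation, $\Psi_c(\sigma^\ell)\le1/2$ by (6). Afterwards this value changes only in rounds hosted by $c$. After the adversary's move in the first such round, it is at most $1$.

A generator move at $y$ lowers the value by $\lambda w(y)$ and increases no weight. The adversary's next move in this domain, say at $x$, raises the value by $\lambda w(x)$. The point $x$ was in the domain when $y$ was chosen, so the rise is at most the preceding drop. If the generator passes, the domain is empty and $c$ hosts no further round.

Thus $\Psi_c(\sigma^\ell)\le1$ throughout, and so each summand is at most $1$. This proves the claim for relevant types. For all other types the test is constant. $\square$

### 2.4 Boxes with few points

From now on, all vectors $\sigma^\ell$ and the word "active" refer to the end of the game.

**Lemma 6.** *Let $R$ be a box contained in a cell $q$ of level $n\ge1$, with $m=|P\cap R|\le k_n$. Then*
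$$
\operatorname{exc}(R)\le3\lambda m+6D\lambda^{-1}\log s_n .
$$

*Proof.* Let $\mathcal A$ be the set of active cells in $\mathcal C(q,R)$, and put
$$
W=\lambda^2m+3D\log s_n,\qquad H=\sum_{c\in\mathcal A}p_c(R).
$$
We omit $R$ from the notation for tests and factors.

**Step 1: every test of $q$ is small.** For relevant $\theta$, the test $T_q^\theta$ occurs in the average defining $\Phi_q$. By (1) and Lemma 4,
$$
T_q^\theta(\sigma^{n+1})\le 2s_n^{2D+5d}e^{\lambda^2m}.
$$
If $q$ is inactive, then $\sigma^n=\sigma^{n+1}$ on $q$. If $q$ is active, apply Lemma 5 and (5). Since $D\ge25d+1$, in both cases
$$
T^\theta_q(\sigma^n)\le e^W. \tag{7}
$$
This bound is trivial for types that are not relevant.

**Step 2: including the moves hosted below $q$.** For a cell $c$ of level $\ell\ge1$ meeting $R$, the definition of a test gives
$$
T^\theta_c(\sigma^\ell)=\prod_{c'}\Gamma^\theta_{c'}(\sigma^\ell)\,T^\theta_{c'}(\sigma^\ell),
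$$
where $c'$ ranges over the cells of level $\ell-1$ in $\mathcal C(c,R)$. The factor $T^\theta_{c'}(\sigma^\ell)$ is

* equal to $1$ if $c'$ has level zero;
* equal to $T^\theta_{c'}(\sigma^{\ell-1})$ if $c'$ has positive level and is inactive;
* at least $e^{-p_{c'}(R)}T^\theta_{c'}(\sigma^{\ell-1})$ if $c'$ is active, by Lemma 5.

Apply this repeatedly, starting from $q$, and use (7). For every type $\theta$ we obtain
$$
\sum_{c\in\mathcal C(q,R)}\log\Gamma_c^\theta\big(\sigma^{\ell(c)+1}\big)\le W+H. \tag{8}
$$
For $\theta\ne0$, every summand on the left is nonnegative.

**Step 3: $H\le W$.** We bound the two parts of the price (4) separately.

Let $N_\ell$ be the number of cells of level $\ell$ in $\mathcal A$. None of them is the root. So (2), together with (8) for type $\ell$, gives
$$
N_\ell\,D\,2^\ell\log b\le W+H.
$$
The first parts of the prices therefore sum to
$$
\sum_{\ell\ge1}16d\ell^2N_\ell\log b\le\frac{16d}{D}(W+H)\sum_{\ell\ge1}\frac{\ell^2}{2^\ell}=\frac{96d}{D}(W+H). \tag{9}
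$$

In the second parts, pairs $(c,f)$ with $a_c(f,R)=0$ contribute nothing, since $s_0=1$. For a face $f$ and an integer $u\ge1$, let $\mathcal A_{f,u}$ consist of the cells $c\in\mathcal A$ that are crossed by $f$ and satisfy
$$
a_c(f,R)=\ell(c)-u+1\ge1.
$$
Let $c\in\mathcal A_{f,u}$, and let $v$ be the residue of $\ell(c)$ modulo $u$. By (2) and (3), the factor of $c$ in type $(f,u,v)$ satisfies
$$
\Gamma_c^{(f,u,v)}\big(\sigma^{\ell(c)+1}\big)\ge\tfrac12s_{\ell(c)}^D\ge s_{\ell(c)}^{D/2}.
$$
Adding (8) over the $u$ possible residues gives
$$
\sum_{c\in\mathcal A_{f,u}}\log s_{\ell(c)}\le\frac{2u}{D}(W+H).
$$
On $\mathcal A_{f,u}$ we have $\log s_{a_c(f,R)}=2^{1-u}\log s_{\ell(c)}$. So the second parts of the prices sum to at most
$$
2d\sum_{u\ge1}2^{1-u}\,\frac{2u}{D}(W+H)=\frac{16d}{D}(W+H). \tag{10}
$$
By (9) and (10), $H\le\frac{112d}{D}(W+H)=\frac12(W+H)$. Since $H$ is finite, $H\le W$.

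**Step 4: the excess.** Apply (8) with type $0$, using $\log(1+z)\ge z-z^2$ for $|z|\le1/2$:
$$
\lambda\operatorname{exc}(R)-\lambda^2m\le\sum_{x\in P\cap R}\log(1+\lambda\sigma^1_x)\le2W.
$$
Rearranging proves the lemma. $\square$

### 2.5 Arbitrary boxes

Let $R$ be any box. Intersecting it with the root, we may assume that it lies in the root. Put $m=|P\cap R|$ and $V=V(R)$. If $V\le b$, then $\operatorname{exc}(R)\le b=O_d(1/\varepsilon)$, which suffices.

Suppose $V>b$. Let $n\ge1$ be least such that $s_n$ is at least the longest side of $R$. Then $s_n\le V^2$, and $R$ meets at most $2^d$ cells of level $n$.

Cut the part of $R$ in each of these cells into as few lexicographic intervals as possible, each containing at most $k_n$ points of $P$. This gives at most $2^d+m/k_n$ intervals in total.

A lexicographic interval of a box is a disjoint union of at most $2d$ boxes. Indeed, by induction on $d$, an initial or final segment needs at most $d$ boxes. A general interval either lies in a single slice, or consists of a final segment of one slice, a block of whole slices, and an initial segment of another slice.

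Applying Lemma 6 to each resulting box gives
$$
\operatorname{exc}(R)\le3\lambda m+12dD\lambda^{-1}\big(2^d+m/k_n\big)\log s_n .
$$
Since $(\log s_n)/k_n=2^n(\log b)/b^{n+3}\le\lambda^2$, we conclude that
$$
\operatorname{exc}(R)\le(3+12dD)\lambda m+24dD\,2^d\,b\log V\le\varepsilon m+\frac{C_d}{\varepsilon}\log(2V).
$$
This proves Theorem 2. $\blacksquare$

## 3. From the game to generation

### 3.1 Trusted languages

A language $L$ of finite rank $r$ is isolated in $\mathcal X^{(r)}$. Hence there is a finite set $F(L)\subseteq L$ such that every $M\in\mathcal X$ with $F(L)\subseteq M\subsetneq L$ has rank less than $r$. If $L$ does not have finite rank, put $F(L)=\emptyset$.

Let $X_t=\{x_1,\dots,x_t\}$. Call $L_i$ *trusted at time $t$* if

1. $i\le t$ and $F(L_i)\subseteq X_t\subseteq L_i$, and
2. $L_i\subseteq L_j$ for every $j<i$ with $X_t\subseteq L_j$.

**Lemma 7.** *At each time, the trusted languages form a finite chain under inclusion. The target $K$ is trusted at all large times. If $K$ is trusted and has finite rank $r$, then at most $r+1$ trusted languages are contained in $K$.*

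*Proof.* The first claim follows directly from the two conditions.

For the second, $F(K)$ is eventually revealed. Moreover, each of the finitely many earlier languages that does not contain $K$ eventually fails to contain $X_t$.

For the third, list the trusted languages inside $K$ as $K=M_0\supsetneq M_1\supsetneq\cdots$. Then $F(M_j)\subseteq X_t\subseteq M_{j+1}$, so their ranks strictly decrease. $\square$

### 3.2 Shells

Let $\rho_n=2^{2^n}$ and $Q_n=[-\rho_n,\rho_n]^d\cap\mathbb Z^d$. Partition $\mathbb Z^d$ into the *shells* $B_0=Q_0$ and $B_n=Q_n\setminus Q_{n-1}$ for $n\ge1$.

**Lemma 8.** *For every box $R$,*
$$
\sum_{n:\,R\cap B_n\ne\emptyset}\log(2V(R\cap Q_n))\le10d\log(2V(R)).
$$

*Proof.* Let $B_N$ be the last shell meeting $R$. The terms with $n\ge N-1$ contribute at most $2\log(2V(R))$.

If there are other terms, then $R$ meets $Q_{N-2}$ and also leaves $Q_{N-1}$. Hence $V(R)\ge\rho_{N-1}-\rho_{N-2}\ge\rho_{N-2}$. Since $2|Q_n|\le\rho_n^{4d}$, these terms contribute at most
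$$
4d\sum_{n\le N-2}\log\rho_n\le8d\log\rho_{N-2}\le8d\log V(R).\qquad\square
$$

### 3.3 The generator

Fix parameters $\varepsilon_n\in(0,1]$. On input $x_t$, the generator does the following.

1. If $x_t$ is the first input in its shell $B_n$, it *opens* that shell. It partitions $B_n$ into *boards*, putting two points in the same board when they belong to the same currently trusted languages. On each board it starts a simulated box game with all points free, using the strategy of Theorem 2 with parameter $\varepsilon_n$. This partition is never changed.
2. If $x_t$ is free in its simulated game, the generator plays $x_t$ as the adversary's move and computes the strategy's reply.
3. If this produces a point that has not been output before, the generator outputs it. Otherwise it outputs a new point of the smallest trusted language, or any new point if no language is trusted.

Each revealed point is claimed in its simulated game no later than the step at which it is revealed. So a reply is never an already revealed point, and the generator is well defined. Every simulated reply belongs to $O$.

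Fix a target $K$ and an enumeration. Call a shell *good* if it is opened and $K$ is among the languages used to partition it. By Lemma 7, all but finitely many of the shells meeting $K$ are good. Let $c_0$ be the number of points of $K$ in shells that are not good.

In a good shell, each board lies inside $K$ or is disjoint from $K$. So all replies in good shells lie in $K$. The other shells produce only finitely many replies. The smallest trusted language is eventually a subset of $K$. Hence **the generator is valid**.

Since all of $K$ is enumerated, the game on each board inside $K$ is played to the end. Let $\nu_n$ be the number of boards inside $K$ in a good shell $B_n$. On such a board $P$, the generator claims exactly $\frac12(|P\cap R|-\operatorname{exc}(R))$ points of $R$. Apply Theorem 2 to the box $R\cap Q_n$ on each board and sum:
$$
2|O\cap K\cap R|\ge|K\cap R|-c_0-\sum_n\varepsilon_n|K\cap R\cap B_n|-C_d\sum_n\frac{\nu_n}{\varepsilon_n}\log(2V(R\cap Q_n)). \tag{11}
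$$
Both sums are over the good shells meeting $R$.

**Proof of Theorem 1(a).** Take $\varepsilon_n=\varepsilon$ for all $n$. If $K$ has rank $r$, then Lemma 7 gives $\nu_n\le r+1$. Now (11) and Lemma 8 give the stated inequality with $C_d'=5dC_d$.

If $\liminf h(V)/\log V>0$, then $h(V)\ge\eta\log(2V)$ for some $\eta>0$ and all $V\ge1$. On boxes with $|K\cap R|\ge\gamma h(V(R))$, both additive errors are therefore $O(|K\cap R|/\gamma)$, uniformly in $R$. Letting $\gamma\to\infty$ gives $\delta_h(O,K)\ge1/2-\varepsilon$. $\blacksquare$

**Proof of Theorem 3.** Take $\varepsilon_0=1$ and $\varepsilon_n=\omega(\rho_{n-1})^{-1/3}$ for $n\ge1$. When opening $B_n$, use only the trusted languages $L_i$ with $i\le1/\varepsilon_n$.

Since $\varepsilon_n\to0$, it remains true that all but finitely many of the shells meeting $K$ are good. So validity and (11) still hold. The languages used form a chain, so $\nu_n\le1/\varepsilon_n$.

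Now let $R=R_j$ and $m=|K\cap R|\to\infty$. Then also $\|R\|\to\infty$. The first sum in (11) is $o(m)$, because each shell is finite and $\varepsilon_n\to0$.

If $R$ meets $B_n$, then $\nu_n/\varepsilon_n\le\varepsilon_n^{-2}\le\omega(\|R\|)^{2/3}$. By Lemma 8, the second sum in (11) is at most
$$
10d\,\omega(\|R\|)^{2/3}\log(2V(R))\le10d\,\omega(\|R\|)^{-1/3}\,m=o(m).
$$
Thus $2|O\cap K\cap R|\ge m-o(m)$. $\blacksquare$

## 4. Proof of Theorem 1(b)

Consider the complete binary tree with $n$ levels. Let $\alpha(v)$ be the position of a vertex $v$ in the preorder traversal that visits left children first. Let $\beta(v)$ be its position in the preorder traversal that visits right children first.

An ancestor precedes its descendants in both orders, while the two orders disagree on every incomparable pair. Therefore $\alpha(u)\le\alpha(v)$ and $\beta(u)\le\beta(v)$ hold together exactly when $u$ lies on the path from the root to $v$.

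Embed the tree by $v\mapsto(\alpha(v),\beta(v),0,\dots,0)$. The image $P_n$ lies in a box of volume $4^n$. Every root-to-leaf path is the intersection of $P_n$ with a sub-box. Let $K$ be a union of translates of the sets $P_n$, with infinitely many translates for each $n$, placed so that their enclosing boxes are pairwise disjoint.

Fix a generator. The adversary works in stages $n=1,2,\dots$. It begins stage $n$ by revealing the first unrevealed point in a fixed listing of $K$. This ensures that all of $K$ is enumerated. It then chooses a copy of $P_n$ containing no earlier input or output, and reveals its root.

Suppose the adversary has just revealed a non-leaf vertex whose subtree contains no output. After the generator's next output, the subtree of at least one of the two children still contains no output. The adversary reveals that child. Continuing in this way, it reveals a full root-to-leaf path, and no point of this path is ever output.

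Stage $n$ therefore produces a box $R_n$ with
$$
|K\cap R_n|=n,\qquad V(R_n)\le4^n,\qquad O\cap K\cap R_n=\emptyset .
$$

Suppose that $V_j\to\infty$ and $h(V_j)/\log V_j\to0$. Put $n_j=\lfloor\log_4V_j\rfloor$. Since $h$ is nondecreasing,
$$
\frac{|K\cap R_{n_j}|}{h(V(R_{n_j}))}\ge\frac{n_j}{h(V_j)}\longrightarrow\infty .
$$
So for every $\gamma$, the infimum defining $\delta_h(O,K)$ includes a box in which no point of $K$ is output. Hence $\delta_h(O,K)=0$. $\blacksquare$
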